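\documentclass[12pt,final]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\tls}{{\rm t}_{\textsc{ls}}}
\newcommand{\tmls}{{\rm t}_{\textsc{mls}}}
\newcommand{\EE}{{\mathbf{E}}}
\newcommand{\Var}{{\mathrm{Var}}}
\newcommand{\Ent}{{\mathrm{Ent}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\one}{{\bf 1}}
\title{From MLSI to LSI by linearization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Salez, Tikhomirov and Youssef proved that the log-Sobolev constant of a finite
reversible Markov chain exceeds its modified version by a factor of at most
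$20\log(1/p)$, where $p$ measures the sparsity of the jump rates. We give a
short and self-contained proof, which covers arbitrary jump rates and lowers
the prefactor to $14$. We replace the entropy by a linear functional whose
potential is bounded from below. The resulting Rayleigh quotient has a
maximizer, whose regularity can be read off the first-order condition. No
regularization procedure, log-Sobolev extremizer, concentration inequality or
diameter bound is needed.
\end{abstract}

\tableofcontents

\section{Introduction}

The \emph{log-Sobolev inequality} (LSI) governs the hypercontractivity of a
Markov semi-group, and the \emph{modified log-Sobolev inequality} (MLSI)
governs its entropy decay \cite{Gross,DSC,BT}. For diffusions, the chain rule
makes them equivalent. For chains on a finite set the first is stronger, but a
theorem of Salez, Tikhomirov and Youssef \cite{STY} says that
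$$
\text{MLSI}\;\Rightarrow\;\text{LSI}
$$
up to a loss which is logarithmic in the sparsity of the chain. The purpose of
this note is to derive that theorem from a few lines of calculus.

\subsection{Setup}

Let $\cX$ be a finite set with at least two elements, and let $Q$ be an
irreducible Markov generator on $\cX$, reversible under a probability measure
$\pi$. Expectations and variances under $\pi$ are written $\EE$ and $\Var$. We
set $\Ent(f):=\EE[f\log f]-\EE[f]\log\EE[f]$ for positive $f$, and
\begin{eqnarray*}
\cE(f,g) & := & \frac12\sum_{x,y\in\cX}\pi(x)Q(x,y)
\left(f(x)-f(y)\right)\left(g(x)-g(y)\right).
\end{eqnarray*}
By irreducibility, $\cE(g,g)>0$ unless $g$ is constant. We denote by $\tls$
and $\tmls$ the smallest numbers such that every $f\colon\cX\to(0,\infty)$
satisfies
\[
\label{LSI}\tag{LSI}
\Ent(f)\ \le\ \tls\,\cE(\sqrt f,\sqrt f);
\]
\[
\label{MLSI}\tag{MLSI}
\Ent(f)\ \le\ \tmls\,\cE(f,\log f).
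\]
One always has $4\tmls\le\tls$, see \cite{BT}. Also, inserting
$f=1+\varepsilon h$ into (\ref{MLSI}) and comparing the terms of order
$\varepsilon^2$ gives the usual Poincar\'e inequality: for all
$h\colon\cX\to\dR$,
\[
\label{PI}\tag{PI}
\Var(h)\ \le\ 2\tmls\,\cE(h,h).
\]

\subsection{Main result}

Let $E:=\{(x,y)\colon Q(x,y)>0\}$ be the set of edges, which is symmetric, and
let $Q(x):=\sum_{y\ne x}Q(x,y)$. We use the sparsity parameter $p$ of
\cite{STY}, through its inverse:
\begin{eqnarray*}
p\ :=\ \min_{(x,y)\in E}\frac{Q(x,y)}{Q(x)\vee Q(y,x)},
& \qquad & d\ :=\ 2\vee\frac1p.
\end{eqnarray*}
As soon as $|\cX|\ge3$, some state has two neighbors, so that $p\le1/2$ and
$d=1/p$.

\begin{theorem}[From MLSI to LSI]\label{th:main}
Every irreducible reversible generator satisfies
\begin{eqnarray*}
\tls & \le & 14\,\tmls\log d.
\end{eqnarray*}
In particular, $\tls\le14\,\tmls\log(1/p)$ whenever $|\cX|\ge3$ or $p\le1/2$.
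\end{theorem}

This is \cite[Theorem 1]{STY}, with $14$ in place of $20$; see
Remark~\ref{rk:two} for two-point chains. We refer to that paper for its
sharpness and for its consequences on Lamplighter chains and Zero-Range
processes.

We know of two earlier proofs. Both reduce the problem to functions whose
ratios across edges are bounded by a power of $d$, for which an approximate
chain rule holds (Lemma~\ref{lm:chain} below). The original one \cite{STY},
which develops an idea of Tikhomirov and Youssef \cite{TY}, replaces an
arbitrary function by its smallest regular majorant, and then has to control
the effect of this operation on the Dirichlet form and on the entropy.

The second and shorter proof, due to Salez and Youssef \cite{SY} and also
presented in \cite[Theorem 3.4]{Salez}, is the closest to ours. It shows that
an extremizer $f=g^2$ of (\ref{LSI}), normalized by $\EE[f]=1$, is already
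regular, because it solves
\begin{eqnarray}
\label{nonlinear}
\tls\,Qg+(\log g^2)\,g & = & 0.
\end{eqnarray}
Two difficulties arise there. First, an extremizer need not exist, so one
invokes the dichotomy of \cite[Theorem 2.2.3]{SC}. Second, the potential
$\log g^2$ in (\ref{nonlinear}) has no obvious lower bound. One is obtained by
proving Gaussian concentration through Herbst's argument, deducing a diameter
estimate, and solving a self-bounding inequality for the Lipschitz constant of
$\log g$.

We keep from \cite{SY} the idea of applying (\ref{MLSI}) to an optimizer, but
we change the optimization problem. We freeze the potential \emph{before}
optimizing, and we choose it to be
\begin{eqnarray*}
V & = & \log\left(\frac{1+f}{2}\right)
\end{eqnarray*}
instead of $\log f$. This costs a factor $2$ and removes both difficulties: a
maximizer exists because $\EE[V]<0$, and it is regular because $V\ge-\log2$.
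The passage between log-Sobolev inequalities and lower bounds on Schr\"odinger
operators is classical \cite{Federbush,Gross}, and the similar function
$\log\frac{1+5f}{6}$ serves in \cite{STY} to compare two entropies. Our
contribution is to test (\ref{MLSI}) on the ground state of such a potential.

\begin{remark}[Two-point chains]\label{rk:two}
The case $p>1/2$, which forces $|\cX|=2$, is set aside in \cite{STY} as a
direct computation. Some restriction is in fact needed there: since
$\tls\ge4\tmls$, the bound $\tls\le20\,\tmls\log(1/p)$ is false for
$p>e^{-1/5}=0.8187\ldots$ This is why we use $d$ rather than $1/p$. On the
other hand, for $|\cX|=2$ and $p<1$, the explicit two-point inequality of
\cite{DSC} reads $\Ent(f)\le\frac{1+p}{1-p}\log(1/p)\Var(\sqrt f)$. Together
with (\ref{PI}), it gives that bound for all $p\le9/11=0.8181\ldots$
\end{remark}

\subsection{Application to transition matrices}

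The result of \cite{SY} is stated for generators of the form $Q=T-{\rm Id}$,
where $T$ is a stochastic matrix. In that case $Q(x)\vee Q(y,x)\le1$ on every
edge, so Theorem~\ref{th:main} contains it, with $14$ in place of $15$.

\begin{corollary}[Transition matrices]\label{co:T}
Let $T$ be an irreducible reversible stochastic matrix whose non-zero entries
are at least $\delta\in(0,1/2]$. Then $Q=T-{\rm Id}$ satisfies
\begin{eqnarray*}
\tls & \le & 14\,\tmls\log\left(\frac1\delta\right).
\end{eqnarray*}
\end{corollary}

Rescaling a generator into this form can be expensive. For instance, the walk
on $\{1,\ldots,n\}$ with rates $Q(k,k+1)=Q(k+1,k)=2^k$ has $p=1/3$ for all
$n\ge3$, whereas any stochastic matrix ${\rm Id}+cQ$ with $c>0$ has a non-zero
entry of size at most $2^{2-n}$. We therefore work with general rates
throughout.

\section{Proof of the main result}

We call a function $g\colon\cX\to(0,\infty)$ \emph{regular} if
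$g(y)\le d^2g(x)$ for all $(x,y)\in E$.

\subsection{The linearization trick}

We begin with the approximate chain rule of \cite[Lemma 1]{STY}, which we
reprove in the form that we need.

\begin{lemma}[Approximate chain rule]\label{lm:chain}
If $g$ is regular, then $\cE(g^2,\log g^2)\le7\log d\;\cE(g,g)$.
\end{lemma}
\begin{proof}
Let $a>b$ be the values of $g$ at the two ends of an edge, and write
$a/b=e^{2u}$, so that $0<u\le\log d$. Since $u\mapsto u\coth u$ is increasing
and $\coth(\log d)\le\coth(\log2)=5/3$,
\begin{eqnarray*}
(a^2-b^2)\log\frac{a^2}{b^2} & = & 4u\coth u\,(a-b)^2
\ \le\ \frac{20}{3}\log d\,(a-b)^2.
\end{eqnarray*}
It remains to sum over edges, with weights $\pi(x)Q(x,y)$.
\end{proof}

Now fix a function $f\colon\cX\to(0,\infty)$ for which we want to prove
(\ref{LSI}). We may assume that $f$ is not constant and that $\EE[f]=1$. Define
\begin{eqnarray*}
V\ :=\ \log\left(\frac{1+f}{2}\right), & \qquad &
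\tau\ :=\ \sup\left\{\frac{\EE[Vg^2]}{\cE(g,g)}\colon
g\ge0\textrm{ non-constant}\right\}.
\end{eqnarray*}
Since $V\ge\log\sqrt f$, the choice $g=\sqrt f$ gives
\begin{eqnarray}
\label{linear}
0\ <\ \Ent(f) & \le & 2\,\EE[Vf]\ \le\ 2\tau\,\cE(\sqrt f,\sqrt f).
\end{eqnarray}
Thus, it suffices to show that $\tau\le7\tmls\log d$. This will follow from
the next result.

\begin{proposition}[Regular maximizer]\label{pr:reg}
If $\tau>7\tmls\log d$, then the supremum defining $\tau$ is attained at a
regular function $g$ with $\EE[g^2]=1$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Suppose that $\tau>7\tmls\log d$, and let $g$ be as in
Proposition~\ref{pr:reg}. Because $\log s\le s-1$ and $\EE[e^V]=\EE[g^2]=1$,
we have
\begin{eqnarray*}
\EE[Vg^2]-\Ent(g^2) & = & \EE\left[g^2\log\frac{e^V}{g^2}\right]
\ \le\ \EE[e^V-g^2]\ =\ 0.
\end{eqnarray*}
Applying (\ref{MLSI}) and then Lemma~\ref{lm:chain}, we obtain
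\begin{eqnarray*}
\tau\,\cE(g,g)\ =\ \EE[Vg^2] & \le & \Ent(g^2)
\ \le\ \tmls\,\cE(g^2,\log g^2)\ \le\ 7\tmls\log d\;\cE(g,g).
\end{eqnarray*}
As $\cE(g,g)>0$, this is a contradiction. Hence $\tau\le7\tmls\log d$, and
(\ref{linear}) concludes.
\end{proof}

\subsection{Finding a regular maximizer (Proposition \ref{pr:reg})}

\begin{proof}[Proof of Proposition~\ref{pr:reg}]
By homogeneity and (\ref{linear}), the supremum defining $\tau$ may be
restricted to the non-empty compact set
$\{g\ge0\colon\EE[g^2]=1,\ \EE[Vg^2]\ge0\}$. This set contains no constant
function, since $\EE[V]<\log\EE[e^V]=0$ by the strict Jensen inequality. The
quotient is therefore continuous on it, and has a maximizer $g$.

Fix an edge $(x,y)\in E$. For $h=g+\varepsilon\one_x$, the quantity
$\tau\cE(h,h)-\EE[Vh^2]$ vanishes at $\varepsilon=0$ and is non-negative for
small $\varepsilon>0$. Its derivative at $0$ is thus non-negative, which after
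division by $2\pi(x)$ reads
\begin{eqnarray*}
\tau\sum_{z\ne x}Q(x,z)\left(g(x)-g(z)\right) & \ge & V(x)g(x).
\end{eqnarray*}
Since $g\ge0$ and $V\ge-\log2$, it follows that
\begin{eqnarray}
\label{harnack}
Q(x,y)g(y) & \le & \left(Q(x)+\frac{\log2}{\tau}\right)g(x).
\end{eqnarray}

To absorb the term $(\log2)/\tau$, we bound $Q(x)$ from below. Reversibility
and $Q(y,x)\le d\,Q(x,y)$ give $\pi(x)\le d\,\pi(y)\le d\,(1-\pi(x))$. Using
this, and then (\ref{PI}) with $h=\one_x$, we get
\begin{eqnarray*}
\frac{1}{d+1} & \le & 1-\pi(x)\ \le\ 2\tmls\,Q(x).
\end{eqnarray*}
As $\tau>7\tmls\log2$ and $d\ge2$, this yields
$(\log2)/\tau\le\frac27(d+1)Q(x)\le(d-1)Q(x)$. Consequently, (\ref{harnack})
implies
\begin{eqnarray*}
g(y) & \le & \frac{d\,Q(x)}{Q(x,y)}\,g(x)\ \le\ d^2g(x).
\end{eqnarray*}
This holds on every edge. A zero of $g$ would then spread to all of $\cX$ by
irreducibility, contradicting $\EE[g^2]=1$. So $g$ is positive, and it is
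regular.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BT}
Sergey~G. Bobkov and Prasad Tetali.
\newblock Modified logarithmic {S}obolev inequalities in discrete settings.
\newblock {\em J. Theoret. Probab.}, 19(2):289--336, 2006.

\bibitem{DSC}
Persi Diaconis and Laurent Saloff-Coste.
\newblock Logarithmic {S}obolev inequalities for finite {M}arkov chains.
\newblock {\em Ann. Appl. Probab.}, 6(3):695--750, 1996.

\bibitem{Federbush}
Paul Federbush.
\newblock Partially alternate derivation of a result of {N}elson.
\newblock {\em J. Math. Phys.}, 10:50--52, 1969.

\bibitem{Gross}
Leonard Gross.
\newblock Logarithmic {S}obolev inequalities.
\newblock {\em Amer. J. Math.}, 97(4):1061--1083, 1975.

\bibitem{Salez}
Justin Salez.
\newblock Modern aspects of {M}arkov chains: entropy, curvature and the cutoff
phenomenon.
\newblock Lecture notes, arXiv:2508.21055, 2025.

\bibitem{STY}
Justin Salez, Konstantin Tikhomirov, and Pierre Youssef.
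\newblock Upgrading {MLSI} to {LSI} for reversible {M}arkov chains.
\newblock {\em J. Funct. Anal.}, 285, 2023. arXiv:2212.06028.

\bibitem{SY}
Justin Salez and Pierre Youssef.
\newblock Intrinsic regularity in the discrete log-{S}obolev inequality.
\newblock arXiv:2503.02793, 2025.

\bibitem{SC}
Laurent Saloff-Coste.
\newblock Lectures on finite {M}arkov chains.
\newblock In {\em Lectures on probability theory and statistics (Saint-Flour,
1996)}, volume 1665 of {\em Lecture Notes in Math.}, pages 301--413. Springer,
Berlin, 1997.

\bibitem{TY}
Konstantin Tikhomirov and Pierre Youssef.
\newblock Regularized modified log-{S}obolev inequalities and comparison of
{M}arkov chains.
\newblock {\em Ann. Probab.}, 52:1201--1224, 2024.

\end{thebibliography}
\end{document}
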